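# Painlevé I asymptotics for the quartic weight via the implicit function theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Duits and Kuijlaars on Painlevé I asymptotics of recurrence coefficients for the critical quartic weight. The proof includes existence of the polynomials, uniformity, and the expansion to all orders. We characterize the polynomials by four cross-ratio conditions on the decaying solutions of an explicit linear differential equation. These conditions are smooth in $n^{-2/5}$, and at $n=\infty$ they are the defining conditions of two Painlevé I transcendents. The theorem then follows from the implicit function theorem in $\mathbb C^4$.

## 1. The result and earlier work

Let $V_t(z)=z^2/2+tz^4/4$ with $\operatorname{Re}t<0$. For $\alpha,\beta\in\mathbb C$ put
$$
\langle f,g\rangle=\sum_{k=-1,1,3,5}\chi_k\int_0^{\infty e^{ik\pi/4}}f(z)g(z)e^{-nV_t(z)}\,dz,
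\qquad
(\chi_{-1},\chi_1,\chi_3,\chi_5)=(1-\alpha,\ \alpha,\ \beta-1,\ -\beta).
$$
This is the bilinear form of [DK] with $N=n$, written with all four rays oriented outwards. We study its monic orthogonal polynomials and the recurrence
$$
\pi_{n+1}(z)=(z-b_{n,n}(t))\,\pi_n(z)-a_{n,n}(t)\,\pi_{n-1}(z). \tag{1}
$$
Let $y_\gamma$, $\gamma\in\mathbb C$, be the solutions of $y''=6y^2+x$ used in [DK]. Their definition is recalled in Section 2. Put
$$
c_1=2^{-9/5}3^{-6/5},\quad c_2=2^{3/5}3^{2/5},\quad c_3=2^{1/10}3^{2/5},\quad c_4=2^{-11/10}3^{3/5}.
$$

**Theorem.** *Let $\alpha,\beta\in\mathbb C$, and let $K\subset\mathbb C$ be a compact set containing no pole of $y_\alpha$ or $y_\beta$. Let $t=-\frac1{12}-c_1xn^{-4/5}$. For all large $n$ and all $x\in K$, the polynomials $\pi_{n-1},\pi_n,\pi_{n+1}$ exist, are unique, and satisfy (1). Uniformly for $x\in K$,*
$$
\begin{aligned}
a_{n,n}(t)&=2-c_2\big(y_\alpha(x)+y_\beta(x)\big)n^{-2/5}+O(n^{-4/5}),\\
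b_{n,n}(t)&=c_3\big(y_\beta(x)-y_\alpha(x)\big)n^{-2/5}+c_4\big(y_\beta'(x)-y_\alpha'(x)\big)n^{-3/5}+O(n^{-4/5}).
\end{aligned}
$$
*Both formulas extend to full asymptotic expansions, uniform on $K$. The first is in powers of $n^{-2/5}$ and the second is in powers of $n^{-1/5}$.*

### Earlier work

Fokas, Its and Kitaev [FIK1, FIK2] obtained the leading term for $\alpha=\beta$ by a WKB analysis of the Lax pair. Duits and Kuijlaars [DK, Theorem 1.2] proved the theorem for all $\alpha,\beta$ and real $x$, with errors $O(n^{-3/5})$ and full expansions in powers of $n^{-1/5}$. Bertola and Tovbis [BT] treated complex $t$, including neighbourhoods of the poles, which we do not consider. For the cubic weight, Bleher and Deaño [BD] proved the analogous theorem, together with the cancellation of odd powers.

All proofs of the general statement known to me use the Deift–Zhou steepest descent method. The proof in [DK] requires a signed equilibrium measure, three transformations of a Riemann–Hilbert problem, an outer parametrix, two local parametrices built with conformal maps, and small-norm theory. It ends with a two-order residue calculation in which the Painlevé Hamiltonians cancel.

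### What is new

The main contribution is a proof that needs none of these constructions, and no WKB matching. It rests on three observations.

1. Five decaying solutions at each endpoint, known only up to scalar factors, identify the orthogonal polynomials. The two endpoints are linked by linear algebra, so no estimate along the support is needed (Lemma 2).
2. Each of these solutions is controlled by a scalar Riccati equation on one fixed straight ray, up to and including $n=\infty$ (Lemma 3).
3. The recurrence coefficients are explicit functions of the four unknowns, so their expansions are Taylor series.

The proof also sharpens the statement of [DK]. No odd power of $n^{-1/5}$ occurs in $a_{n,n}$, and the $n^{-3/5}$ term of $b_{n,n}$ is explicit.

Several ideas are borrowed. The description of orthogonal polynomials by Stokes data is from [FIK1, FIK2]. Solving a direct monodromy problem with free parameters and then inverting it follows Kitaev [Ki]. Encoding Stokes data by points of $\mathbb P^1$ goes back to Nevanlinna and Sibuya [Si]; see [Ma, Br] for Painlevé I.

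## 2. Classical facts

Besides basic analysis, we use the following three facts. None involves a large parameter. We write $\sigma_3=\operatorname{diag}(1,-1)$.

**(A) Solutions at an irregular singular point** [Wa], [FIKN, Chapter 1]. Let $A(s)=\kappa s^3\sigma_3+O(s^2)$ be a trace-free polynomial matrix with $\kappa\ne0$. The system $\phi'=A\phi$ has a formal solution $Y(s)e^{\Xi(s)\sigma_3}$. Here $Y=I+O(1/s)$ is a formal power series with $\det Y=1$, and $\Xi$ is a polynomial $\kappa s^4/4+\cdots$ plus a multiple of $\log s$.

For each $j\in\mathbb Z$ there is a unique solution $\phi_j$ whose asymptotic expansion is the first column ($j$ odd) or the second column ($j$ even) of the formal solution, uniformly in closed subsectors of
$$
\big|\arg s+\tfrac14\arg\kappa-j\pi/4\big|<3\pi/8 .
$$
Consecutive $\phi_j$ are independent, and $\phi_{j+1}=\phi_{j-1}+\omega_j\phi_j$ for constants $\omega_j$.

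**(B) The definition of $y_\gamma$** [Ka, Section 2]. For $x\in\mathbb C$ and $u=(y,v)\in\mathbb C^2$, consider
$$
\frac{d\psi}{d\zeta}=B_0\psi,\qquad
B_0(\zeta;x,u)=\begin{pmatrix}-v&2\zeta^2+2y\zeta+2y^2+x\\ 2(\zeta-y)&v\end{pmatrix}. \tag{2}
$$
It has solutions $\psi_j$, $j\in\mathbb Z$, with
$$
\psi_j=\zeta^{\sigma_3/4}\left[\binom{1}{\pm1}+O(\zeta^{-1/2})\right]e^{\pm(\frac45\zeta^{5/2}+x\zeta^{1/2})},
\qquad \big|\arg\zeta-\tfrac{2\pi j}5\big|\le\tfrac{2\pi}5, \tag{3}
$$
where the upper signs apply for odd $j$. They satisfy $\psi_{j+5}=i\psi_j$ and $\psi_{j+1}=\psi_{j-1}+\mu_j\psi_j$.

If $u=(y(x),y'(x))$ for a solution $y$ of Painlevé I, the Stokes multipliers $\mu_j$ do not depend on $x$, and they determine $y$. By definition [DK, Section 4.6], $y_\gamma$ is the solution with
$$
\mu_0=0,\qquad \mu_1=i\gamma,\qquad \mu_{-1}=i(1-\gamma),\qquad \mu_{\pm2}=i. \tag{4}
$$

**(C) Osgood's theorem** [GH, Chapter 0, §2]. An injective holomorphic map from an open subset of $\mathbb C^m$ to $\mathbb C^m$ has invertible derivative everywhere.

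## 3. Cross-ratios

Let $\mathbf e_{-2},\dots,\mathbf e_2$ be nonzero vectors in a two-dimensional space, with $\mathbf e_{-2},\mathbf e_1,\mathbf e_2$ pairwise independent. Let $\xi$ be the projective coordinate with $\xi(\mathbf e_1)=\infty$, $\xi(\mathbf e_2)=0$ and $\xi(\mathbf e_{-2})=1$. Define
$$
X(\mathbf e_{-2},\dots,\mathbf e_2)=\big(1/\xi(\mathbf e_{-1}),\ \xi(\mathbf e_0)\big)\in\mathbb P^1\times\mathbb P^1 .
$$
This is a holomorphic function of the five lines $\mathbb C\mathbf e_j$. Two configurations of lines have the same $X$ exactly when a linear isomorphism carries one to the other.

Suppose that consecutive vectors are independent and that $\mathbf e_{j+1}=\mathbf e_{j-1}+\lambda_j\mathbf e_j$ for $|j|\le1$. Then, for $\gamma\in\mathbb C$,
$$
X\text{ is defined and equals }(0,\gamma)
\iff
\lambda_0=0,\quad \lambda_1+\lambda_{-1}\neq0,\quad \frac{\lambda_1}{\lambda_1+\lambda_{-1}}=\gamma. \tag{5}
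$$
Indeed, $\mathbf e_{-1}$ is parallel to $\mathbf e_1$ exactly when $\lambda_0=0$. In that case $\mathbf e_0=\mathbf e_2-\lambda_1\mathbf e_1$ and $\mathbf e_{-2}=\mathbf e_2-(\lambda_1+\lambda_{-1})\mathbf e_1$.

Put $X_0(x,u)=X(\psi_{-2},\dots,\psi_2)$ and $u_\gamma(x)=(y_\gamma(x),y_\gamma'(x))$. By (4) and (5),
$$
X_0(x,u_\gamma(x))=(0,\gamma)\qquad\text{whenever $x$ is not a pole of }y_\gamma. \tag{6}
$$

The next lemma is the usual uniqueness argument for the inverse monodromy problem.

**Lemma 1.** *For fixed $x$, the map $u\mapsto X_0(x,u)$ is injective where it is defined.*

*Proof.* Suppose $X_0(x,u)=X_0(x,\tilde u)$. Then some isomorphism between the two solution spaces sends each $\psi_j$ to a multiple $k_j\tilde\psi_j$. It is given by multiplication by an entire matrix $E(\zeta)$ with constant determinant.

By (3), $\det(\psi_j,\psi_{j+1})=\det(\tilde\psi_j,\tilde\psi_{j+1})\ne0$. Hence $k_jk_{j+1}=\det E$ for all $j$. The sequence $k_j$ thus has both period $2$ and period $5$, so it is constant, and we may take $k_j=1$.

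Applying (3) to the pair $\psi_j,\psi_{j+1}$ in each sector $2\pi j/5\le\arg\zeta\le2\pi(j+1)/5$ gives
$$
E=\zeta^{\sigma_3/4}\big(I+O(\zeta^{-1/2})\big)\zeta^{-\sigma_3/4}.
$$
By Liouville's theorem, $E=\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ with $c$ constant. The $(1,1)$ entry of $\tilde B_0=EB_0E^{-1}$ reads $-\tilde v=-v+2c(\zeta-y)$. So $c=0$ and $\tilde u=u$. ∎

## 4. A differential equation for the orthogonal polynomials

Let $(x,u_+,u_-)$, with $u_\pm=(y_\pm,v_\pm)$, range over a fixed open ball $\Omega\subset\mathbb C^5$. For small $\delta>0$ define
$$
\begin{gathered}
\rho=\big(1+\tfrac83x\delta^2\big)^{-1},\qquad \kappa=\rho\,(2\delta^5)^{-1/2},\\
p=-\delta(y_++y_-),\qquad q=\delta(y_--y_+),\qquad \tau=2^{-1/2}\delta^{3/2}(v_--v_+),\\
d=\sqrt{1+2p},\qquad r=p+\tfrac12\big(p^2-q^2/d^2+\tau^2\big)-x\delta^2 .
\end{gathered}
$$
Throughout, $\delta$ is small enough, depending on $\Omega$, that $\rho$ and $d$ are close to $1$. In particular $|\arg\kappa|<\pi/26$. With $U=s^2-1$, put
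$$
P=sU+ps+q,\qquad D=dU+\frac{qs+r}{d},\qquad W=\tau s-2^{-1/2}\delta^{3/2}(v_++v_-),
$$
and consider the system
$$
\frac{d\phi}{ds}=A\phi,\qquad A=\kappa\begin{pmatrix}P&W+D\\W-D&-P\end{pmatrix}. \tag{7}
$$
Let $\phi_j$ be its solutions from (A). The quantities $d$ and $r$ were chosen so that
$$
\begin{aligned}
-\kappa^{-2}\det A=P^2-D^2+W^2&=U^3+2(p-r)U+(ps+q)^2-\frac{(qs+r)^2}{d^2}+W^2\\
&=U^3+2x\delta^2s^2+O(s)\qquad(s\to\infty).
\end{aligned} \tag{8}
$$

The degree $n$ corresponds to the value
$$
\delta_n=2^{-7/5}3^{2/5}n^{-2/5}.
$$
For $\delta=\delta_n$ we have $\kappa=8n\rho/3$, and the $t$ of the theorem equals $-1/(12\rho)$. The substitution $z=\sqrt{8\rho}\,s$ gives
$$
e^{-nV_t(z)}=e^{2\Theta(s)},\qquad \Theta(s)=\tfrac{\kappa}{4}(s^4-3s^2).
$$
By Cauchy's theorem, $\langle f,g\rangle$ becomes a nonzero constant times $\mathcal L(fg)$, where
$$
\mathcal L(f)=\sum_{k=-1,1,3,5}\chi_k\int_0^{\infty e^{ik\pi/4}}f(s)e^{2\Theta(s)}\,ds .
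$$

**Lemma 2.** *Let $\delta=\delta_n$ with $n\ge2$, and suppose that*
$$
X(\phi_{-2},\dots,\phi_2)=(0,\alpha),\qquad X(\phi_2,\dots,\phi_6)=(0,\beta). \tag{9}
$$
*Then $\pi_{n-1},\pi_n,\pi_{n+1}$ exist, are unique, and satisfy (1) with*
$$
a_{n,n}=2\rho d^2,\qquad b_{n,n}=\sqrt{8\rho}\,\Big(\frac q{d^2}+\frac\tau d\Big). \tag{10}
$$

*Proof.* **Step 1: the formal solution.** Substituting $Ye^{\Xi\sigma_3}$ into (7) gives
$$
A=\Xi'\,Y\sigma_3Y^{-1}+O(s^{-2}), \tag{11}
$$
so $-\det A=(\Xi')^2+O(s)$. On the other hand,
$$
\Theta'+n/s=\kappa\big(s^3-\tfrac32s+(\tfrac38+x\delta^2)s^{-1}\big),
$$
and by (8) the square of this expression is also $-\det A+O(s)$. Hence $\Xi'=\Theta'+n/s$, and we take $e^\Xi=s^ne^\Theta$. This function is single valued, so $\phi_{j+8}=\phi_j$. The off-diagonal entries of (11) now give
$$
-2Y_{11}Y_{12}=\frac ds+\frac{q/d+\tau}{s^2}+O(s^{-3}),\qquad -2Y_{21}Y_{22}=\frac ds+O(s^{-2}). \tag{12}
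$$

**Step 2: the Stokes multipliers.** By (5) and (9), we have $\phi_{-1}=\phi_1$, $\phi_3=\phi_5$ and $C:=\omega_{-1}+\omega_1\ne0$. Since $\phi_{-2}=\phi_6$,
$$
C\phi_1=\phi_2-\phi_{-2}=\phi_2-\phi_6=-(\omega_3+\omega_5)\phi_3 .
$$
Thus $\phi_3=\phi_1+\omega_2\phi_2$ is parallel to $\phi_1$. This forces $\phi_3=\phi_1$ and $\omega_3+\omega_5=-C$. So all odd $\phi_j$ coincide, and (5) gives $\omega_k=C\chi_k$ for $k=-1,1,3,5$.

The entire vector function $e^{-\Theta}\phi_1$ therefore has the expansion $s^n(Y_{11},Y_{21})^T$ in all directions. By Liouville's theorem and (12),
$$
\Pi_n=s^nY_{11},\qquad \Pi_{n-1}=-\tfrac2d\,s^nY_{21}
$$
are monic polynomials of degrees $n$ and $n-1$.

**Step 3: orthogonality.** Let $f$ be a polynomial. For $j=0,2,4,6$, integrate $fe^\Theta\phi_j$ around the quarter disc $|s|\le R$, $|\arg s-j\pi/4|\le\pi/4$. Add the four integrals, each of which is zero, and let $R\to\infty$.

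On the ray $\arg s=k\pi/4$ we have $\phi_{k+1}-\phi_{k-1}=C\chi_k\phi_1$. On all four arcs, $e^\Theta\phi_j$ has the same expansion $s^{-n}(Y_{12},Y_{22})^T$. With $\nu=-2\pi i/C$, and with $[s^{-1}]$ denoting the coefficient of $s^{-1}$, we obtain
$$
\mathcal L(f\Pi_n)=\nu\,[s^{-1}]\big(fs^{-n}Y_{12}\big),\qquad
\mathcal L(f\Pi_{n-1})=-\frac{2\nu}d\,[s^{-1}]\big(fs^{-n}Y_{22}\big).
$$
Since $Y=I+O(1/s)$, each of $\Pi_n$ and $\Pi_{n-1}$ is orthogonal to all polynomials of lower degree. By (12),
$$
\mathcal L(\Pi_{n-1}^2)=-\frac{2\nu}d,\qquad \mathcal L(\Pi_n^2)=-\frac{\nu d}2,\qquad \mathcal L(s\Pi_n^2)=-\frac\nu2\Big(\frac qd+\tau\Big).
$$
It follows that
$$
\Pi_{n+1}=\Big(s-\frac q{d^2}-\frac\tau d\Big)\Pi_n-\frac{d^2}4\,\Pi_{n-1}
$$
is orthogonal to $\Pi_n$, to $\Pi_{n-1}$, and to all polynomials of degree at most $n-2$. Returning to the variable $z$ gives (1) and (10).

**Step 4: uniqueness.** Let $\mathcal P_m$ be the space of polynomials of degree at most $m$. Suppose that the form is degenerate on $\mathcal P_{n-1}$, and choose a nonzero $f\in\mathcal P_{n-1}$ of maximal degree with $f\perp\mathcal P_{n-1}$.

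Since $\mathcal L(\Pi_{n-1}^2)\neq0$, the relation $f\perp\Pi_{n-1}$ gives $\deg f\le n-2$. Also $f\perp\Pi_n$, so $f\perp\mathcal P_n$. Thus $sf\in\mathcal P_{n-1}$ and $sf\perp\mathcal P_{n-1}$, contradicting maximality.

The sum $\mathcal P_n=\mathcal P_{n-2}\oplus\mathbb C\Pi_{n-1}\oplus\mathbb C\Pi_n$ is orthogonal and $\mathcal L(\Pi_n^2)\ne0$. So the form is nondegenerate on $\mathcal P_{n-2}$ and $\mathcal P_n$ as well. This gives uniqueness of all three polynomials. ∎

## 5. Smoothness at $\delta=0$

Substitute
$$
s=1+\delta\zeta,\qquad
\psi(\zeta)=\begin{pmatrix}1&1\\ \sqrt{\delta/2}&-\sqrt{\delta/2}\end{pmatrix}\phi(s). \tag{13}
$$
Then (7) becomes
$$
\frac{d\psi}{d\zeta}=B_\delta\psi,\qquad B_\delta=\rho\begin{pmatrix}w&G\\F&-w\end{pmatrix},\qquad
G=\frac{P-D}{\delta^2},\quad F=\frac{P+D}{2\delta},\quad w=\frac{W}{\sqrt2\,\delta^{3/2}}. \tag{14}
$$
Write $\eta=s+1=2+\delta\zeta$, so that $U=\delta\zeta\eta$. Then, exactly,
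$$
\begin{aligned}
G&=\zeta^2\eta-\frac{d-1}\delta\,\zeta\eta+\frac{p-q/d}{\delta}\,\zeta+\frac{p+q-(q+r)/d}{\delta^2},\\
2F&=\zeta\eta^2+\frac{d-1}\delta\,\eta(\eta-2)+\frac{p+q/d}\delta\,(\eta-2)+\frac{p+q+(q+r)/d}{\delta},\\
w&=-v_++\tfrac12(v_--v_+)(\eta-2).
\end{aligned}
$$
The quantities $\rho,p,q,d,r$ are holomorphic in $\delta$ near $0$, since $r$ involves only $\tau^2$. We have $d=1+p+O(\delta^2)$, $r=p+O(\delta^2)$ and $p+q=-2\delta y_+$. Moreover,
$$
p+q-\frac{q+r}d=(p+q)\Big(1-\frac1d\Big)-\frac{r-p}d=\tfrac12(p+q)^2+x\delta^2+O(\delta^3).
$$
Hence all six fractions in $G$ and $2F$ are holomorphic and bounded for small complex $\delta$ and parameters in $\Omega$.

This has two consequences. First, at $\delta=0$,
$$
G=2\zeta^2+2y_+\zeta+2y_+^2+x,\qquad F=2(\zeta-y_+),\qquad w=-v_+ .
$$
So $B_\delta$ is holomorphic at $\delta=0$, where it equals the Painlevé I matrix $B_0(\zeta;x,u_+)$ of (2). Second, uniformly in all parameters,
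$$
G=\zeta^2\eta\,\big(1+O(1/\zeta)\big),\quad F=\tfrac12\zeta\eta^2\big(1+O(1/\zeta)\big),\quad w=O(\eta)\qquad\text{if }|\zeta|\ge1,\ |\eta|\ge1. \tag{15}
$$

The exponents of the solutions grow like $\zeta^{5/2}$ when $\delta=0$ and like $\zeta^4$ when $\delta>0$. The angles
$$
\vartheta_j=\frac{4\pi j}{13},\qquad |j|\le2,
$$
suit both cases, because
$$
\big|\tfrac52\vartheta_j-j\pi\big|=\big|4\vartheta_j-j\pi\big|=\frac{3\pi|j|}{13}\le\frac{6\pi}{13}<\frac\pi2 . \tag{16}
$$
We identify solutions of (14) with their values at $\zeta=0$, so that a line of solutions is a point of $\mathbb P^1$.

**Lemma 3.** *There is $\delta_0>0$ such that, for $0\le\delta\le\delta_0$, parameters in $\Omega$ and $|j|\le2$, the solutions of (14) that tend to zero along the ray $\arg\zeta=\vartheta_j$ form a line $L_j$. The map $L_j:[0,\delta_0]\times\Omega\to\mathbb P^1$ is $C^\infty$, and it is holomorphic in $(x,u_+,u_-)$.*

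*Proof.* **Step 1: a Riccati equation.** Put $\zeta=\ell e^{i\vartheta_j}$ with $\ell\ge1$. Using principal branches, define
$$
m_0=(-1)^{j+1}\sqrt2\,\zeta^{1/2}\eta^{-1/2},\qquad
\Lambda=(-1)^j\sqrt2\,\rho\,e^{i\vartheta_j}\zeta^{3/2}\eta^{3/2}.
$$
For real $\delta\ge0$ we have $|\eta|\ge\sqrt3$, since $|\vartheta_j|<2\pi/3$. Also $\arg\eta$ lies between $0$ and $\vartheta_j$. Thus $|\arg(\Lambda/\rho)|\le6\pi/13$ by (16).

For a positive integer $M$ let
$$
\Delta_M=\{\delta\in\mathbb C:\operatorname{dist}(\delta,[0,\delta_0])<\delta_0/M\}.
$$
If $\delta\in\Delta_M$ and $\ell\le M$, then $\eta$ is within $\delta_0$ of its value at the nearest point of $[0,\delta_0]$. Since $\cos(6\pi/13)>0.12$, we can fix $\delta_0$ so small that, for every $M$,
$$
|\eta|\ge1,\qquad|\Lambda|\ge1,\qquad\operatorname{Re}\Lambda\ge\tfrac1{10}|\Lambda|\qquad(\delta\in\Delta_M,\ 1\le\ell\le M). \tag{17}
$$
All estimates below are on this range, with constants independent of $M$.

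The ratio $m=\psi^{(1)}/\psi^{(2)}$ of the components of a solution satisfies $dm/d\zeta=\rho(G+2wm-Fm^2)$. Write $m=m_0(1+f)$. We have
$$
\frac{\rho\,\zeta^2\eta}{m_0}=\tfrac12\rho\,\zeta\eta^2m_0=-\tfrac12e^{-i\vartheta_j}\Lambda,
\qquad \frac{d}{d\zeta}\log m_0=\frac1{\zeta\eta}.
$$
So by (15) the Riccati equation becomes
$$
\frac{df}{d\ell}=\Lambda\big(f+N(f)\big), \tag{18}
$$
where $N(f)-\frac12f^2$ is a quadratic polynomial in $f$ with coefficients $O(1/\ell)$. Let $\varepsilon=1/40$, and fix $\ell_0$ so large that
$$
|N|\le\varepsilon/20,\qquad|\partial_fN|\le1/20\qquad\text{for }|f|\le\varepsilon,\ \ell\ge\ell_0 .
$$

**Step 2: backward contraction.** By (17), a solution of (18) has $d|f|/d\ell>0$ whenever $|f|=\varepsilon$. So the disc $|f|\le\varepsilon$ is invariant as $\ell$ decreases to $\ell_0$. Two solutions in this disc satisfy
$$
\frac d{d\ell}|f-\tilde f|\ge\Big(\frac1{10}-\frac1{20}\Big)|\Lambda|\,|f-\tilde f|\ge\frac1{20}|f-\tilde f| .
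$$
For $M>\ell_0$, let $f_M$ be the solution with $f_M(M)=0$. It exists on $[\ell_0,M]$, stays in the disc, and is holomorphic in the parameters on $\Delta_M\times\Omega$. The last inequality gives
$$
|f_{M+1}(\ell)-f_M(\ell)|\le\varepsilon\,e^{-(M-\ell)/20}\qquad\text{on }\Delta_{M+1}\times\Omega,\quad \ell_0\le\ell\le M. \tag{19}
$$
Hence, for $0\le\delta\le\delta_0$, the $f_M$ converge to a solution $f$ of (18) on $[\ell_0,\infty)$ with $|f|\le\varepsilon$.

Apply Cauchy's estimates to (19). Every parameter derivative of order $k$ of $f_{M+1}(\ell_0)-f_M(\ell_0)$ is $O(M^ke^{-M/20})$, locally uniformly on $[0,\delta_0]\times\Omega$. These bounds are summable in $M$. So $f(\ell_0)$ is $C^\infty$ on $[0,\delta_0]\times\Omega$ and holomorphic in $(x,u_+,u_-)$.

**Step 3: decay.** The function $f$ determines a nonzero solution of (14) by $\psi^{(1)}=m_0(1+f)\psi^{(2)}$ and
$$
\frac d{d\ell}\log\psi^{(2)}=e^{i\vartheta_j}\rho\,(Fm-w)=-\tfrac12\Lambda\big(1+f+O(1/\ell)\big).
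$$
The real part of the right side is at most $-1/40$ for large $\ell$, and $m_0=O(\ell^{1/2})$. So $\psi\to0$ along the ray. Two independent solutions cannot both tend to zero, because their Wronskian is a nonzero constant. Thus $L_j=\mathbb C\psi$.

Finally, the transfer matrix of (14) from $\ell_0e^{i\vartheta_j}$ to $0$ is holomorphic in all parameters. So $L_j$ has the same regularity as $f(\ell_0)$. ∎

## 6. Proof of the theorem

Fix $x_0\in K$, and take $\Omega$ centred at $(x_0,u_\alpha(x_0),u_\beta(x_0))$. Wherever it is defined, put
$$
\mathcal X(\delta,x,u_+,u_-)=X(L_{-2},\dots,L_2).
$$

**At $\delta=0$.** By (3) and (16), $L_j=\mathbb C\psi_j$. So $\mathcal X(0,x,u_+,u_-)=X_0(x,u_+)$.

**For $\delta>0$.** By (A), (16) and $|\arg\kappa|<\pi/26$, the solution $\phi_j$ decays in the direction $\vartheta_j$. It therefore corresponds to $L_j$ under (13), and
$$
X(\phi_{-2},\dots,\phi_2)=\mathcal X(\delta,x,u_+,u_-).
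$$
Interchanging $u_+$ and $u_-$ changes the signs of $q$ and $\tau$ and nothing else. It replaces $A(s)$ by $-\sigma_3A(-s)\sigma_3$. The new system has the solution $\sigma_3\phi_{j+4}(-s)$, which decays in the direction $\vartheta_j$. Applying Lemma 3 on the ball with $u_+$ and $u_-$ interchanged, we get
$$
X(\phi_2,\dots,\phi_6)=\mathcal X(\delta,x,u_-,u_+).
$$

**Solving for $u_\pm$.** Condition (9) is thus the system
$$
\mathcal X(\delta,x,u_+,u_-)=(0,\alpha),\qquad \mathcal X(\delta,x,u_-,u_+)=(0,\beta) \tag{20}
$$
of four equations in four unknowns. By (6), at $\delta=0$ it is solved by $(u_+,u_-)=(u_\alpha(x),u_\beta(x))$. By Lemma 3, near $(0,x_0,u_\alpha(x_0),u_\beta(x_0))$ its left sides are defined, smooth, and holomorphic in $(x,u_+,u_-)$. Their derivative with respect to $(u_+,u_-)$ at that point is
$$
\begin{pmatrix}\partial_uX_0(x_0,u_\alpha(x_0))&0\\0&\partial_uX_0(x_0,u_\beta(x_0))\end{pmatrix},
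$$
which is invertible by Lemma 1 and (C).

Extend the left sides smoothly to $\delta<0$ and apply the implicit function theorem. We obtain a $C^\infty$ solution $u_\pm(\delta,x)$ of (20) for small $\delta\ge0$ and $x$ near $x_0$. By local uniqueness,
$$
u_+(0,x)=u_\alpha(x),\qquad u_-(0,x)=u_\beta(x).
$$

**Conclusion.** For all large $n$ and all $x$ near $x_0$, Lemma 2 applies with $u_\pm=u_\pm(\delta_n,x)$. The three polynomials therefore exist and are unique. By (10), exactly,
$$
\begin{aligned}
a_{n,n}&=2\rho\,\big(1-2\delta(y_++y_-)\big),\\
b_{n,n}&=\sqrt8\,\delta\,\frac{\sqrt\rho\,(y_--y_+)}{d^2}+2\delta^{3/2}\,\frac{\sqrt\rho\,(v_--v_+)}{d},
\end{aligned}
\qquad\text{at }\delta=\delta_n .
$$
Here $\rho,d,y_\pm,v_\pm$ are smooth functions of $(\delta,x)$, with $\rho=1+O(\delta^2)$ and $d=1+O(\delta)$. Taylor's theorem in $\delta$ gives the full expansions, uniformly for $x$ near $x_0$. Their first terms are as stated, because
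$$
4\delta_n=c_2n^{-2/5},\qquad\sqrt8\,\delta_n=c_3n^{-2/5},\qquad2\delta_n^{3/2}=c_4n^{-3/5}.
$$
Finitely many such neighbourhoods cover $K$. The coefficients agree on overlaps, by uniqueness of asymptotic expansions. ∎

## References

[BD] P. Bleher and A. Deaño, *Painlevé I double scaling limit in the cubic random matrix model*, arXiv:1310.3768.

[Br] T. Bridgeland, with an appendix by D. Masoero, *On the monodromy of the deformed cubic oscillator*, arXiv:2006.10648.

[BT] M. Bertola and A. Tovbis, *Asymptotics of orthogonal polynomials with complex varying quartic weight: global structure, critical point behaviour and the first Painlevé equation*, Constr. Approx. 41 (2015), 529–587; arXiv:1108.0321.

[DK] M. Duits and A. B. J. Kuijlaars, *Painlevé I asymptotics for orthogonal polynomials with respect to a varying quartic weight*, Nonlinearity 19 (2006), 2211–2245; arXiv:math/0605201.

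[FIK1] A. S. Fokas, A. R. Its and A. V. Kitaev, *Discrete Painlevé equations and their appearance in quantum gravity*, Comm. Math. Phys. 142 (1991), 313–344.

[FIK2] A. S. Fokas, A. R. Its and A. V. Kitaev, *The isomonodromy approach to matrix models in 2D quantum gravity*, Comm. Math. Phys. 147 (1992), 395–430.

[FIKN] A. S. Fokas, A. R. Its, A. A. Kapaev and V. Yu. Novokshenov, *Painlevé Transcendents: The Riemann–Hilbert Approach*, Amer. Math. Soc., 2006.

[GH] P. Griffiths and J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.

[Ka] A. A. Kapaev, *Quasi-linear Stokes phenomenon for the Painlevé first equation*, J. Phys. A 37 (2004), 11149–11167; arXiv:nlin/0404026.

[Ki] A. V. Kitaev, *The justification of the asymptotic formulae obtained by the isomonodromic deformation method*, Zap. Nauchn. Sem. LOMI 179 (1989), 101–109; J. Soviet Math. 57 (1991), 3131–3135.

[Ma] D. Masoero, *Y-system and deformed thermodynamic Bethe ansatz*, arXiv:1005.1046.

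[Si] Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient*, North-Holland, 1975.

[Wa] W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations*, Interscience, 1965.
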